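\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\N{{\mathbb{N}}}
\def\bL{{\mathbf{L}}}
\def\fL{{\mathfrak{L}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\Lie}{Lie}

\title{Equations in Two Unknowns in Free Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the solutions of an arbitrary equation in two unknowns in a free Lie algebra $L$ of finite rank over any field. Each solution of sufficiently large degree satisfies an equation which divides the given one and becomes linear after a change of variables. Over a finite field this classifies all algebraic subsets of $L^2$ and their irreducible components. For any number of unknowns we prove a structure theorem for homogeneous solutions, and show that every finite system is equivalent to one equation.
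\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a non-abelian free Lie algebra of finite rank over a field $K$, and let $f(X,Y)$ be a non-zero Lie polynomial with coefficients in $L$. Our main result (Theorem \ref{th:main}) says that, outside a set of bounded degree, the solution set of $f=0$ is a union of \emph{lines}. A line is given, in suitable polynomial coordinates, by one linear equation. The bound depends only on the rank of $L$ and the degree of $f$. If $K$ is finite, it follows that the proper algebraic subsets of $L^2$ are exactly the finite unions of points and lines, and that $L^2$ has Krull dimension two (Theorem \ref{th:finite}). One may compare this with Siegel's theorem on integral points: a curve with infinitely many points has a component of a very special kind.

Kharlampovich and Myasnikov \cite{KM} proved that no algorithm decides whether a finite system of equations has a solution in a free Lie algebra of rank at least three. They name the description of solution sets as one of the principal problems on equations, and point out how little is known about it for $L$. For free groups such a description was found first in one unknown \cite{Appel,Lorents}, then in two \cite{Ozhigov} (see also \cite{Touikan}), and finally in general \cite{Razborov}. For free associative algebras Sela \cite{Sela} has studied monomial systems, treating homogeneous solutions and, under restrictions on the coefficients, equations in one unknown.

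For free Lie algebras the closest earlier results are of two kinds. Remeslennikov and St\"ohr \cite{RS} analysed the equation $[X,u]+[Y,v]=0$ and found the radical of $[X_1,X_2]+[X_3,X_4]=0$; more general linear equations were studied in \cite{AS}. Daniyarova and Remeslennikov \cite{DR} reduced the geometry of \emph{bounded} algebraic sets, those lying in a finite-dimensional subspace, to algebraic geometry over $K$; see also the survey \cite{Kaz}. Theorem \ref{th:main} shows that these two theories account for all equations in two unknowns. In particular, the solution set of any such non-trivial equation is assembled from a bounded set and solution sets of linear equations.

The proof takes place in an ultraproduct, where degrees are measured on a real scale. There we run a Nielsen reduction on a pair of elements, as Shirshov \cite{Sh1} and Cohn \cite{Cohn64} do in $L$ itself. Two things have to be shown. The first is that the reduction can always be continued until a linear equation appears. This rests on Lemma \ref{le:root}, which says that a full linear system whose right-hand side is a non-linear form in a large element can only have formal solutions. The second is that the reduction stops. For this we attach a multiplicity to $f$ and show that it is repeatedly halved, as in the Newton--Puiseux algorithm. The main outside tool is Lichtman's theorem on the free field \cite{Li00}.

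The last section deals with any number of unknowns. We show that homogeneous solutions are governed by towers of linear systems (Theorem \ref{th:hom}). We also give a short positive answer to the first question of \cite{KM}: a finite system is equivalent to a single equation (Theorem \ref{th:single}).

We do not obtain a description of non-homogeneous solutions in three or more unknowns, and our degree bound is not explicit. This leaves the following questions.
\begin{enumerate}
\item [1)] Does Theorem \ref{th:hom} hold without the homogeneity assumption?
\item [2)] How does the bound in Theorem \ref{th:main} grow with $\deg f$?
\item [3)] Is it decidable whether a linear equation in two unknowns has a solution in $L$?
\end{enumerate}

\section{Lines}

Throughout, $A$ is a finite set with $|A|\geq 2$, $L$ is the free Lie $K$-algebra with basis $A$, and $U=K\langle A\rangle$ is its enveloping algebra. For a Lie algebra $H$ we write $u\cdot x$ for the adjoint action of $u\in U(H)$. We write $H[X_1,\ldots,X_n]$ for the free product of $H$ with the free Lie algebra on $X_1,\ldots,X_n$. Thus $L[X,Y]$ is free on $A\cup\{X,Y\}$, and $\deg f$ is the degree in all these letters. The subalgebra generated by a set $W$ is $\langle W\rangle$. For a vector space $V$, the component of degree $d$ of the free Lie algebra on $V$ is $\Lie_d(V)\subseteq V^{\otimes d}$.

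For a row $\rho=(u,v)\in U^2$ put $\rho\cdot(X,Y)=u\cdot X+v\cdot Y$. A non-zero row $\rho$ is \emph{coprime} if $\rho=\alpha\rho'$ with $\alpha\in U$, $\rho'\in U^2$ implies $\alpha\in K$.

\begin{definition}
A coordinate system is the image of the pair $(X,Y)$ under an automorphism of $L[X,Y]$ that is the identity on $L$. A line is a polynomial
$$
\ell=\rho\cdot(X',Y')-w,
$$
where $(X',Y')$ is a coordinate system, $\rho$ is coprime and $w\in L$. We say that $\ell$ divides $f$ if $f$ lies in the ideal $(\ell)$ of $L[X,Y]$.
\end{definition}

The zero set $V(\ell)\subseteq L^2$ is also called a line. A coordinate system gives a polynomial bijection of $L^2$ with polynomial inverse. So $V(\ell)$ is either empty or the image of an affine subspace under such a bijection.

\medskip
\noindent
{\bf Examples.}
\begin{itemize}
\item [1)] $Y-g(X)$ is a line for each $g\in L[X]$. Its zero set is a copy of $L$.
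\item [2)] For distinct $a,b\in A$ the polynomial $[a,X]+[b,Y]$ is a line. Its zero set is the space studied in \cite{RS}.
\item [3)] The solution set of $[[a,X],[b,Y]]=0$ is the union of the sets $\alpha[a,X]+\beta[b,Y]=0$, where $(\alpha,\beta)\in K^2\setminus\{0\}$. So over an infinite field one may need infinitely many lines.
\end{itemize}

The next lemma is a variant of Shirshov's argument for one-relator Lie algebras \cite{Sh2}; compare also \cite{Anick}.

\begin{lemma}\label{le:words}
Let $\ell\neq 0$ be an element of a free Lie algebra $E$ of finite rank, and let $J$ be the two-sided ideal of $U(E)$ generated by $\ell$. Let $\deg_Z$ be the degree in a subset $Z$ of the free generators. If $0\neq g\in J^\mu$, then $\deg_Z g\geq\mu\deg_Z\ell$.
\end{lemma}

\begin{proof}
Order words by $\deg_Z$, then by length, then lexicographically. This is a well-order compatible with multiplication. The leading word $\omega$ of $\ell$ is the lexicographically greatest word of a homogeneous Lie element. Hence it is a Lyndon--Shirshov word, and two distinct occurrences of $\omega$ in a word never overlap (see \cite{Reu}). So each word has a unique expression $n_0\omega n_1\cdots\omega n_k$ in which no $n_i$ contains $\omega$. The corresponding products $n_0\ell n_1\cdots\ell n_k$ have distinct leading words and form a basis of $U(E)$.

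Expanding each $g_i$ in a product $g_0\ell g_1\cdots\ell g_\mu$, we see that $J^\mu$ is spanned by the basis elements with $k\geq\mu$. Therefore the leading word of $g$ contains $\mu$ disjoint copies of $\omega$.
\end{proof}

\section{Leading terms in an ultraproduct}

Fix a non-principal ultrafilter on $\N$ and fields $K_j$, $j\in\N$. Let $L_j$ be the free Lie $K_j$-algebra on $A$. Let $\Omega$ and $\bL$ be the ultraproducts of the $K_j$ and of the $L_j$. An object is \emph{internal} if it is an ultraproduct of objects given for each $j$. Constructions with internal objects, such as tensor powers, are made separately for each $j$. Unless they are called internal, subalgebras and modules are understood in the ordinary sense, over $\Omega$.

The degree of an element of an internal graded space lies in the ultrapower of $\N$; we put $\deg 0=0$. The elements of finite degree in $\bL$ form the free Lie $\Omega$-algebra $L_\Omega$ on $A$. We put $U_\Omega=U(L_\Omega)$ and call the elements of $\bL\setminus L_\Omega$ \emph{long}.

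Choose an infinite integer $M$, the \emph{scale}. For a non-negative integer $c$ of the ultrapower let $|c|\in[0,\infty]$ be the standard part of $c/M$. For an element $x$ of an internal graded space put $|x|=|\deg x|$; for a column take the maximum over its entries. An element or subalgebra of $\bL$ is \emph{small} if $|\cdot|$ vanishes on it. For real $r>0$ put
$$
\bL_r=\{x\in\bL : |x|\leq r\}/\{x\in\bL : |x|<r\},\qquad \fL=\bigoplus_{r>0}\bL_r .
$$
Then $\fL$ is a graded Lie algebra. Small elements act on it by derivations preserving each $\bL_r$. If $0<|x|<\infty$, we denote the class of $x$ in $\bL_{|x|}$ by $\bar x$.

\begin{lemma}\label{le:free}
Let $W=\bigoplus W_r$ be a graded subspace of $\fL$ such that $W_r\cap\langle W_t : t<r\rangle=0$ for all $r$. Then $\langle W\rangle$ is the free Lie algebra on $W$.
\end{lemma}

\begin{proof}
We may assume that $W$ is finite-dimensional, with degrees $r_1<\ldots<r_k$. Write $\hat y$ for the top homogeneous component of $y\in\bL$. We construct finite sets $Y_1,\ldots,Y_k\subset\bL$, with $|y|=r_i$ for $y\in Y_i$, such that:
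\begin{itemize}
\item [(i)] the classes of the elements of $Y_i$ form a basis of $W_{r_i}$ modulo $\langle W_t : t<r_i\rangle$;
\item [(ii)] no $\hat y$ with $y\in Y_1\cup\ldots\cup Y_i$ lies in the internal subalgebra generated by the others.
\end{itemize}

Give the elements of $Y_l$ weight $r_l$. Let $V$ be the span of the Lie monomials of weight at most $r_i$ in $Y_1\cup\ldots\cup Y_{i-1}$. Let $V'$ be the sum of $V$ and a lift of $W_{r_i}$. These spaces are finite-dimensional, and by hypothesis $|y|=r_i$ for all $y\in V'\setminus V$. Choose a basis $Y_i$ of $V'$ modulo $V$ whose top components are linearly independent modulo the top components of elements of $V$. Then (i) holds.

Suppose (ii) fails for $y$. By homogeneity, $\hat y$ is a linear combination of monomials of degree $\deg y$ in the other top components. These monomials have bounded length, since $r_1>0$. If $y\notin Y_i$, they do not involve $Y_i$, contrary to the induction hypothesis. If $y\in Y_i$, each non-zero monomial is the top component of another element of $Y_i$ or of an element of $V$, contrary to the choice of $Y_i$.

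By Shirshov's lemma \cite{Sh1}, homogeneous elements of a free Lie algebra, none of which lies in the subalgebra generated by the others, are free generators of a subalgebra. This applies to the $\hat y$ for almost all $j$. Hence a non-zero Lie polynomial $g$ in $Y=\bigcup Y_i$, homogeneous of weight $r$, satisfies $|g(Y)|=r$. So the classes of $Y$ freely generate $\langle W\rangle$. By (i), the map from the free Lie algebra on $W$ onto $\langle W\rangle$ is a surjection between graded spaces whose components have equal finite dimensions. It is therefore an isomorphism.
\end{proof}

\begin{lemma}\label{le:criterion}
Let $\phi:G\to\bL$ be a homomorphism, where $G=H+\langle W\rangle$ for a subalgebra $H$ and a subspace $W=\bigoplus_{r>0}W_r$. Assume that:
\begin{itemize}
\item [1)] $\phi$ embeds $H$ as a small subalgebra;
\item [2)] $|\phi(w)|=r$ for $0\neq w\in W_r$, and the class of $\phi(w)$ is not in the subalgebra of $\fL$ generated by the classes coming from the $W_t$, $t<r$.
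\end{itemize}
Then $\phi$ is injective.
\end{lemma}

\begin{proof}
An element of $G\setminus H$ has the form $h+g$, where $h\in H$ and $g$ is the value of a non-zero element of the free Lie algebra on $W$. If $r>0$ is the top weight of that element, then $|\phi(h+g)|=r$ by Lemma \ref{le:free}.
\end{proof}

\section{Linear systems}

An $s\times s$ matrix over a ring is \emph{full} if it is not the product of an $s\times(s-1)$ matrix and an $(s-1)\times s$ matrix. For $s=1$ this means that it is non-zero. We use two known facts about a free Lie algebra $H$ over a field.

\begin{itemize}
\item [(F1)] Every submodule of a free $U(H)$-module is free, of well-defined rank \cite{Cohn06}.
\item [(F2)] Let $\delta$ be the degree function of the Poincar\'e--Birkhoff--Witt (PBW) filtration of $U(H)$. Then $U(H)$ embeds in a skew field $D$ to which $-\delta$ extends as a valuation, and in which the fractions $vu^{-1}$, $u,v\in U(H)$, are dense \cite{Cohn61,Li95}. The skew subfield generated by $U(H)$ is its universal field of fractions, so every full matrix over $U(H)$ is invertible over $D$ (\cite[Theorem 1]{Li00}; see also \cite{HS}).
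\end{itemize}

\begin{lemma}\label{le:loss}
Let $Q$ be the enveloping algebra of a non-zero finite-dimensional graded Lie algebra generated in degree one. Let $B$ be an $s\times s$ matrix over $Q$, with entries of degree at most $e$, which acts injectively on columns. Then $\deg Bw\geq\deg w-(s-1)e$ for all $w\in Q^s$.
\end{lemma}

\begin{proof}
Let $h(N)=\dim Q_{\leq N}$. The Hilbert series of $Q$ is $\prod_{i=1}^k(1-t^{d_i})^{-1}$ with some $d_i=1$. Hence $h(N)-h(N-1)\sim\alpha N^{k-1}$ for some $\alpha>0$.

Let $w\neq0$, $\deg w=m$, and $\deg Bw=m-\lambda$ with $\lambda\geq0$. For large $N$ the matrix $B$ embeds
$$
(Q_{\leq N-e})^s+wQ_{\leq N+\lambda-m}
$$
in $(Q_{\leq N})^s$. Since $Q$ is a graded domain, the two summands meet in $wQ_{\leq N-e-m}$. Therefore
$$
h(N+\lambda-m)-h(N-e-m)\leq s\,(h(N)-h(N-e)).
$$
Letting $N\to\infty$ gives $\lambda+e\leq se$.
\end{proof}

Let $c$ be an infinite integer with $|c|>0$. Let $I$ be the internal ideal of $\bL$ spanned by the components of degree at least $c$, and let $I^k$ be the terms of its internal lower central series. Let $Q$ be the internal enveloping algebra of $\bL/I$. Let $P=\bigoplus_{a\in A}Qe_a$ be the free $Q$-module with $\deg e_a=1$.

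The derivation $a\mapsto e_a$ induces the Magnus embedding $I/I^2\to P$ of graded $Q$-modules. The algebra $I$ is free for each $j$ by the Shirshov--Witt theorem (for both facts see \cite{Bah}). Hence
\begin{equation}\label{eq:magnus}
I^k/I^{k+1}=\Lie_k(I/I^2)\subseteq \Lie_k(P)\subseteq P^{\otimes k},
\end{equation}
where $Q$ acts on tensors through the iterated coproduct $\Delta$. Single out any one of the $k$ tensor positions, and identify $Q^{\otimes(k-1)}$ with the tensors having $1$ in that position. By the PBW theorem, the map
\begin{equation}\label{eq:hopf}
Q\otimes Q^{\otimes(k-1)}\to Q^{\otimes k},\qquad q\otimes g\mapsto\Delta(q)g,
\end{equation}
is an isomorphism of graded $(Q,Q^{\otimes(k-1)})$-bimodules. In particular $Q^{\otimes k}$ and $P^{\otimes k}$ are internally free graded $Q$-modules. For the same reason $U_\Omega^{\otimes k}$ is a free $U_\Omega$-module.

\begin{lemma}\label{le:full}
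Let $H\subset\bL$ be a small subalgebra which is free of finite rank, and let $B$ be a full $s\times s$ matrix over $U(H)$. Let $e$ be the largest degree of the images of its entries in $Q$, so that $|e|=0$.
\begin{itemize}
\item [1)] $B$ acts injectively on columns $w$ over $Q^{\otimes k}$ or $P^{\otimes k}$, and $\deg B\cdot w\geq\deg w-(s-1)e$.
\item [2)] $B$ acts injectively on $(\bL_r)^s$ for every $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
1) We first approximate $B^{-1}$ in the skew field $D$ of (F2). For non-zero $u,v\in U(H)$ the fractions $vu^{-1}$ and $u^{-1}v$ differ by an element of smaller $\delta$. So for each non-zero $d\in D$ there are $u'\neq 0$ and $v'$ in $U(H)$ with $\delta(u'd-v')<\delta(u'd)$.

Suppose that $B^{-1}=u^{-1}C+R$ with $u$ and $C$ over $U(H)$; initially $u=1$ and $C=0$. Apply the preceding remark to a non-zero entry of $uR$ and replace $u$ by $u'u$. After adjusting $C$, this lowers $\delta$ on the corresponding entry of $R$ and leaves its other entries unchanged. After finitely many steps all entries of $RB$ have negative $\delta$. Then
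$$
CB=u\cdot 1+B',
$$
where all entries of $B'$ have smaller PBW degree than $u$.

As $H$ is small, it embeds in $\bL/I$. The finitely many basis elements of $H$ occurring in $u$ thus stay linearly independent modulo $I$ for almost all $j$. So $u$ keeps its PBW degree in $Q$. The associated graded ring of the PBW filtration of $Q$ is a domain. Hence $CB$, and therefore $B$, is injective on $Q^s$. Now apply Lemma \ref{le:loss} for almost all $j$. Its conclusion passes to free graded modules.

2) Choose $c$ with $r/2<|c|<r$. Every class in $\bL_r$ has a representative whose components have degrees in $[c,2c)$, and in these degrees $\bL$ coincides with $I/I^2\subseteq P$. So 2) follows from 1).
\end{proof}

\begin{lemma}\label{le:rows}
Let $H\subset\bL$ be small and free of finite rank.
\begin{itemize}
\item [1)] If $0<|x|<\infty$, then the map $H[X]\to\bL$, $X\mapsto x$, is injective. In particular, $\langle L_\Omega,x\rangle$ is free on $A\cup\{x\}$ for every long $x$.
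\item [2)] Let $(\xi,\eta)\in(\bL_r)^2$ be non-zero and $R=\{\rho\in U(H)^2:\rho\cdot(\xi,\eta)=0\}$. If $R\neq0$, then $R$ contains a coprime row, and every coprime row in $R$ generates $R$.
\end{itemize}
\end{lemma}

\begin{proof}
1) Apply Lemma \ref{le:criterion} with $W=U(H)\cdot X$, using Lemma \ref{le:full} with $s=1$. For the last assertion take $M=\deg x$ and $H=L_\Omega$.

2) By the case $s=1$, a common left factor can be cancelled from a row in $R$. So $R$ contains a coprime row. Let $\rho\in R$ be coprime and $\rho'\in R$. By Lemma \ref{le:full} the matrix with rows $\rho,\rho'$ is not full, so $\rho=\alpha\rho_0$ and $\rho'=\alpha'\rho_0$. Here $\alpha$ is a non-zero scalar, hence $\rho'\in U(H)\rho$.
\end{proof}

Let $|z|=t$ with $0<t<\infty$. For $\Theta\in\Lie_d(U_\Omega)$ let $\Theta(z)$ be the result of substituting $u\cdot z$ for each $u\in U_\Omega$. By Lemmas \ref{le:free} and \ref{le:full},
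$$
\langle U_\Omega\cdot\bar z\rangle=\bigoplus_{d\geq1}F_d(z),\qquad F_d(z)=\{\Theta(\bar z):\Theta\in\Lie_d(U_\Omega)\}\subseteq\bL_{dt},
$$
and $F_d(z)\cong\Lie_d(U_\Omega)\subseteq U_\Omega^{\otimes d}$ as a $U_\Omega$-module. By (F1), \emph{every submodule of $F_d(z)$ is free}.

\begin{lemma}\label{le:root}
Let $d\geq2$, let $B$ be a full $s\times s$ matrix over $U_\Omega$, and let $\xi\in(\bL_{dt})^s$. If $B\cdot\xi\in F_d(z)^s$, then $\xi\in F_d(z)^s$.
\end{lemma}

\begin{proof}
Choose $c$ with $t/2<|c|<t$. Discarding components of degree less than $c$, we may assume that $z\in I$ and that $\xi$ is represented by a column $w$ over $I$. The image $\zeta$ of $z$ in $P$ has the same degree as $z$. By hypothesis there is a column $\Theta$ over $\Lie_d(U_\Omega)$ with
$$
|B\cdot w-\Theta(z)|<dt.
$$

The entries of $\Theta(z)$ lie in $I^d$. Suppose the entries of $w$ lie in $I^k$ with $k<d$, and let $w_k$ be the image of $w$ modulo $I^{k+1}$. Then $|B\cdot w_k|<dt$, so $|w_k|<dt$ by (\ref{eq:magnus}) and Lemma \ref{le:full}. Subtracting from $w$ a lift of $w_k$ of the same degree does not change $\xi$. We may therefore assume that $w$ has entries in $I^d$. Its image $w_d$ is a column over $\Lie_d(P)$, and
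\begin{equation}\label{eq:root}
|B\cdot w_d-\Theta\,\zeta^{\otimes d}|<dt .
\end{equation}

{\it Claim. The class of $\Theta$ in $\mathcal C=(Q^{\otimes d})^s/B\cdot(Q^{\otimes d})^s$ is zero.}

Define the degree of a class in $\mathcal C$ as the least degree of its representatives. Since $B$ acts on the left, $\mathcal C$ is a right $Q^{\otimes d}$-module. Fix a tensor position $i$. As $d\geq2$, we can single out a different position in (\ref{eq:hopf}). This gives an isomorphism of filtered right $Q^{\otimes(d-1)}$-modules
$$
\mathcal C\cong(Q^s/BQ^s)\otimes Q^{\otimes(d-1)}.
$$
The algebra $Q^{\otimes(d-1)}$ is a graded domain. So right multiplication by a non-zero $q\in Q$ in position $i$ is injective on $\mathcal C$ and raises the degree of each non-zero class by exactly $\deg q$. This holds for every $i$.

Let $q$ be a coordinate of $\zeta\in P$ of largest degree, so that $|q|=t$. Applying the corresponding projection $P\to Q$ in each position of (\ref{eq:root}), we find that the class of $\Theta q^{\otimes d}$ has a representative $g$ with $|g|<dt$. If the class of $\Theta$ were non-zero, the class of $\Theta q^{\otimes d}$ would have degree at least $d\deg q$. This proves the claim.

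Thus $\Theta=B\cdot\Theta'$ for a column $\Theta'$ over $Q^{\otimes d}$. By Lemma \ref{le:full}, $\Theta'$ has finite degree. So its entries lie in $V^{\otimes d}$ for a finite-dimensional subspace $V\subset U_\Omega$. The same lemma and (\ref{eq:root}) give
\begin{equation}\label{eq:root2}
|w_d-\Theta'\zeta^{\otimes d}|<dt.
\end{equation}

It remains to check that the entries of $\Theta'$ are Lie elements. For non-zero $v\in V$ we have $\deg v\zeta\geq\deg\zeta$. Hence there is an internal linear map $\pi:P\to V$ which sends $v\zeta$ to $v$ for $v\in V$ and kills all elements of degree less than $\deg\zeta$. The map $\pi^{\otimes d}$ kills all tensors of degree less than $d\deg\zeta$, and it maps $\Lie_d(P)$ into $\Lie_d(V)$. By (\ref{eq:root2}), $\Theta'=\pi^{\otimes d}(w_d)$ is a column over $\Lie_d(V)$.

Now $B\cdot\Theta'(\bar z)=\Theta(\bar z)=B\cdot\xi$, so $\xi=\Theta'(\bar z)$ by Lemma \ref{le:full}.
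\end{proof}

\section{Algebraic sets in two unknowns}

Let $E=L_\Omega[X,Y]$. Fix a homomorphism $\phi:E\to\bL$ which is the identity on $L_\Omega$ and whose image is not contained in $L_\Omega$. Put $\p=\ker\phi$. We denote coordinate systems of $E$ by capital letters, and their images under $\phi$ by the corresponding small letters.

\begin{lemma}\label{le:step}
Suppose that $\p$ is non-zero and is not generated by a line. Let $(X,Y)$ be any coordinate system. Then $x,y$ are long, and the scale can be chosen so that $0<|x|,|y|<\infty$. Moreover, there is a coordinate system $(X',Y')$ of one of the following types:
\begin{itemize}
\item [(a)] $|y|=d|x|$, $\ X'=X$, $\ Y'=Y-\Theta(X)$;
\item [(b)] $|y|=|x|$, $\ X'=\sigma\cdot(X,Y)$, $\ Y'=\rho\cdot(X,Y)$, where $\sigma,\rho\in U_\Omega^2$ and both entries of $\rho$ are non-zero;
\item [(c)] $|x|=d|y|$, $\ X'=Y$, $\ Y'=X-\Theta(Y)$.
\end{itemize}
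Here $d\geq2$ is an integer and $0\neq\Theta\in\Lie_d(U_\Omega)$. In all cases $|x'|=\min(|x|,|y|)$ and $|y'|<\max(|x|,|y|)$.
\end{lemma}

\begin{proof}
If $y\in L_\Omega$, then $x$ is long, and Lemma \ref{le:rows} shows that $\p$ is generated by the line $Y-y$. So $y$ is long, and likewise $x$. If $\deg x/\deg y$ is infinitesimal, take $M=\deg y$. The algebra $H=\langle L_\Omega,x\rangle$ is small and free on $A\cup\{x\}$, so Lemma \ref{le:rows} gives $\p=0$. The same holds with $x,y$ interchanged. This proves the first assertion.

Note that $E=L_\Omega+\langle W\rangle$, where $W=U_\Omega\cdot X\oplus U_\Omega\cdot Y$. We identify $W$ with $U_\Omega^2$.

{\it Case 1: $|x|\neq|y|$.} By symmetry let $|x|<|y|$. Give the two summands of $W$ the weights $|x|$ and $|y|$. They embed in $\fL$ by Lemma \ref{le:full}. Since $\p\neq0$, Lemma \ref{le:criterion} shows that $u\cdot\bar y\in\langle U_\Omega\cdot\bar x\rangle$ for some non-zero $u\in U_\Omega$. Hence $|y|=d|x|$ with $d\geq2$, and $\bar y=\Theta(\bar x)$ by Lemma \ref{le:root}. This gives (a).

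{\it Case 2: $|x|=|y|=r$.} By Lemma \ref{le:criterion} the map $W\to\bL_r$ is not injective. By Lemma \ref{le:rows} its kernel is $U_\Omega\rho$ with $\rho$ coprime. Both entries of $\rho$ are non-zero by Lemma \ref{le:full}. Put $z=\rho\cdot(x,y)$, so that $|z|<r$.

Suppose first that $z$ is small. The algebra $H=\langle L_\Omega,z\rangle$ is either $L_\Omega$ or free on $A\cup\{z\}$. The row $\rho$ remains coprime over $U(H)$, since the degree in $z$ is additive. Consider
$$
G=H[X,Y]/(\rho\cdot(X,Y)-z)
$$
with its natural map to $\bL$. Let $W'$ be a vector space complement to $U(H)\rho$ in $U(H)^2$. In $G$ we have $[H,W']\subseteq W'+H$, whence $G=H+\langle W'\rangle$. By Lemma \ref{le:rows}, $W'$ embeds in $\bL_r$. So $G$ embeds in $\bL$ by Lemma \ref{le:criterion}. If $z\in L_\Omega$, this says that $\p$ is generated by the line $\rho\cdot(X,Y)-z$. If $z$ is long, then eliminating the free generator $z$ gives $G\cong E$, so $\p=0$. Both are excluded.

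Thus $t=|z|>0$. Give $U_\Omega\rho\subset W$ weight $t$, and a vector space complement weight $r$. By Lemma \ref{le:criterion} there is a row $\rho'\notin U_\Omega\rho$ with $\rho'\cdot(\bar x,\bar y)\in F_d(z)$, where $r=dt$ and $d\geq2$. As $\rho$ is coprime, the matrix with rows $\rho,\rho'$ is full. Lemma \ref{le:root} now gives $\bar x,\bar y\in F_d(z)$. So $U_\Omega^2/U_\Omega\rho$ embeds in $F_d(z)$ and is therefore free. It follows that $\rho$ belongs to a basis $\sigma,\rho$ of $U_\Omega^2$. An invertible matrix over $U_\Omega$ defines a change of coordinates, and $\sigma\cdot(\bar x,\bar y)\neq0$. This gives (b).
\end{proof}

\begin{lemma}\label{le:kernel}
The ideal $\p$ is either zero or generated by a line. Moreover, every line contained in $\p$ generates $\p$.
\end{lemma}

\begin{proof}
Suppose the first assertion fails, and fix $0\neq f\in\p$. Lemma \ref{le:step} gives an infinite sequence of coordinate systems $(X_i,Y_i)$. Since $|x_{i+1}|=\min(|x_i|,|y_i|)$, one scale serves for all of them.

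Define the $i$-th grading of $E$ and $U(E)$ by giving $A$ weight $0$, and $X_i,Y_i$ the weights $|x_i|,|y_i|$. In this grading $X_{i+1}$ is homogeneous of weight $|x_{i+1}|$, and $Y_{i+1}$ is homogeneous of weight $|y_{i+1}|+\varepsilon_i$ with $\varepsilon_i>0$. Let $f_i$ be the top component of $f$ and $T_i$ its weight. We have $T_i>0$, since $f\notin L_\Omega$.

Write $f_i$ as an associative polynomial in $A,X_{i+1},Y_{i+1}$. Let $\mu_i$ be the least number of occurrences of $Y_{i+1}$ in its words. The class of $\phi(f)=0$ in $\bL_{T_i}$ is obtained from $f_i$ by substituting $\bar x_{i+1}$ for $X_{i+1}$ and $0$ for $Y_{i+1}$. Since $\langle U_\Omega\cdot\bar x_{i+1}\rangle$ is free on $U_\Omega$, the part of $f_i$ not involving $Y_{i+1}$ vanishes. So $\mu_i\geq1$.

The $(i+1)$-st grading is obtained by lowering the weight of $Y_{i+1}$ by $\varepsilon_i$. Some word of $f$ then has weight $T_i-\mu_i\varepsilon_i$, while every word of $f$ with more than $\mu_i$ letters $Y_{i+1}$ has smaller weight. Hence $\deg_{Y_{i+1}}f_{i+1}\leq\mu_i$. On the other hand, $f_{i+1}$ lies in the $\mu_{i+1}$-th power of the ideal of $U(E)$ generated by $Y_{i+2}$. Lemma \ref{le:words}, applied in the basis $A,X_{i+1},Y_{i+1}$, gives
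$$
\mu_{i+1}\cdot\deg_{Y_{i+1}}Y_{i+2}\leq\mu_i .
$$
The second factor is $1$ for a step of type (a) or (b), and at least $2$ for a step of type (c). So there are only finitely many steps of type (c). A step of type (b) is always followed by one of type (c). Thus eventually all steps have type (a), and then $|y_i|/|x_i|$ is an infinite strictly decreasing sequence of positive integers. This contradiction proves the first assertion.

Now let $\ell\in\p$ be a line, and let $\p=(\ell')$. Choose coordinates in which $\ell=\rho\cdot(X,Y)-w$ with $\rho$ coprime. By Lemma \ref{le:words}, $\ell'$ has degree at most one in $\{X,Y\}$, say $\ell'=\rho'\cdot(X,Y)-w'$. On the scale $M=\max(\deg x,\deg y)$ both rows annihilate the class of $(x,y)$ in $(\bL_1)^2$. By Lemma \ref{le:rows}, $\rho'=\alpha\rho$ for some $\alpha\in U_\Omega$. Then $\ell'-\alpha\cdot\ell\in\p\cap L_\Omega=0$, so $\p=(\ell)$.
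\end{proof}

\begin{theorem}\label{th:main}
For all $m\geq2$ and $n\geq1$ there is a number $N$ with the following property. Let $L$ be a free Lie algebra of rank $m$ over any field, and let $f\in L[X,Y]$ be non-zero of degree at most $n$. Then
$$
V(f)=V_0\cup\bigcup_{\ell}V(\ell),
$$
where $V_0$ consists of pairs of elements of degree at most $N$, and $\ell$ runs over the lines dividing $f$. All these lines have degree at most $n$.
\end{theorem}

\begin{proof}
If $\ell$ divides $f$, then $V(\ell)\subseteq V(f)$, and $\deg\ell\leq\deg f$ by Lemma \ref{le:words}.

Suppose no $N$ exists. Then there are fields $K_j$, non-zero polynomials $f_j\in L_j[X,Y]$ of degree at most $n$, and zeros $(x_j,y_j)$ of $f_j$ of degree greater than $j$ which lie on no line dividing $f_j$. Identify $E$ with the elements of finite degree in the ultraproduct of the $L_j[X,Y]$. The $f_j$ define a non-zero $f\in E$. The points $(x_j,y_j)$ define a homomorphism $\phi$ as above, with $f\in\p$. By Lemma \ref{le:kernel}, $\p=(\ell)$ for a line $\ell$.

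The coordinate change defining $\ell$, its inverse, the row $\rho$, the constant $w$, and an expression of $f$ as an element of $(\ell)$ all have finite degree. Represent them by sequences of bounded degree. The identities between them hold for almost all $j$. The rows $\rho_j$ are coprime for almost all $j$, since non-scalar common left factors would have bounded degree and would give such a factor of $\rho$. So for almost all $j$ we get a line $\ell_j$ which divides $f_j$ and vanishes at $(x_j,y_j)$, a contradiction.
\end{proof}

An \emph{algebraic set} is the solution set of a possibly infinite system of equations. Its \emph{coordinate algebra} is the quotient of $L[X_1,\ldots,X_n]$ by the ideal of polynomials vanishing on it. Commuting elements of $L$ are linearly dependent, so for distinct $a,b\in A$
$$
x=0\ \text{ or }\ y=0\quad\Longleftrightarrow\quad[x,y]=[x,[a,y]]=[x,[b,y]]=0 .
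$$
Hence finite unions of algebraic sets are algebraic, and the algebraic sets are the closed sets of the Zariski topology.

\begin{theorem}\label{th:finite}
Let $L$ be a non-abelian free Lie algebra of finite rank over a finite field.
\begin{itemize}
\item [1)] The proper algebraic subsets of $L^2$ are exactly the finite unions of points and lines.
\item [2)] The irreducible algebraic subsets of $L^2$ are the points, the infinite lines, and $L^2$. Their coordinate algebras are isomorphic over $L$ to
$$
L,\qquad L[X,Y]/(u\cdot X+v\cdot Y-w),\qquad L[X,Y],
$$
respectively, where $(u,v)$ is coprime.
\item [3)] Every proper algebraic subset of a line is finite, and $L^2$ has Krull dimension two.
\end{itemize}
\end{theorem}

\begin{proof}
Take all $K_j$ equal to the ground field, so that $L_\Omega=L$. Suppose that a polynomial $g$ vanishes at infinitely many points of a line $V(\ell)$. A sequence of distinct such points has degrees tending to infinity, and defines $\phi$ with $g,\ell\in\p$. By Lemma \ref{le:kernel}, $g\in(\ell)$. Hence proper algebraic subsets of a line are finite, and an infinite line is irreducible with coordinate algebra $L[X,Y]/(\ell)$.

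Choose long $x,y\in\bL$ with $\deg x/\deg y$ infinitesimal. By Lemma \ref{le:rows} no non-zero polynomial vanishes at $(x,y)$. So any finitely many non-zero polynomials are all non-zero at some point of $L^2$. Thus $L^2$ is irreducible with coordinate algebra $L[X,Y]$, and finite unions of points and lines are proper subsets.

A proper algebraic set $V$ lies in some $V(f)$ with $f\neq0$. There are only finitely many points and polynomials of bounded degree. So by Theorem \ref{th:main}, $V(f)$ is a finite union of points and lines. Each of these lines either lies in $V$ or meets it in a finite set. This proves 1), and 2) and 3) follow. The dimension is attained by the chain $\{(0,0)\}\subset L\times\{0\}\subset L^2$.
\end{proof}

\section{Systems in any number of unknowns}

\begin{definition}
A Lie algebra $G'\supseteq G$ is a linear extension of $G$ by $y_1,\ldots,y_s$ if it is generated by $G$ and these elements, and is defined over $G$ by a set of relations of the form $\sum_i u_i\cdot y_i=w$, where $u_i\in U(G)$ and $w\in G$.
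\end{definition}

A point of $L^n$ is \emph{homogeneous} if each of its coordinates is homogeneous. The degrees of the coordinates may differ.

\begin{lemma}\label{le:tower}
Let $x_1,\ldots,x_n\in\bL$ be homogeneous. They can be divided into blocks $S_1,\ldots,S_k$ so that, for each $i$, the algebra $\langle L_\Omega,S_1,\ldots,S_i\rangle$ is a linear extension of $\langle L_\Omega,S_1,\ldots,S_{i-1}\rangle$ by $S_i$.
\end{lemma}

\begin{proof}
If no $x_i$ is long, one block suffices. Otherwise let $M$ be the largest of the degrees. Let the last block $y_1,\ldots,y_s$ consist of the $x_i$ with $|x_i|=1$, and let $G$ be generated by $L_\Omega$ and the remaining $x_i$. By induction on $n$ it is enough to show that $\langle G,y_1,\ldots,y_s\rangle$ is a linear extension of $G$.

Let $H$ be generated by $L_\Omega$ and the small $x_i$. Let $\mathfrak g$ be the subalgebra generated by the spaces $U(H)\cdot x_i$ with $0<|x_i|<1$, so that $G=H+\mathfrak g$. Call an element of $\bL$ \emph{pure of weight $r$} if all its homogeneous components have degrees $c$ with $|c|=r$. For $r>0$ these elements form an $H$-module which embeds in $\bL_r$. Since the $x_i$ are homogeneous, $\mathfrak g=\bigoplus_{r>0}\mathfrak g_r$ with $\mathfrak g_r$ pure of weight $r$. So $\mathfrak g$ embeds in $\fL$. Its weights form a discrete set, and it has a minimal graded generating subspace $W$, with all weights less than $1$.

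Let $R\subseteq U(H)^s$ be the module of rows $(u_i)$ with $\sum u_i\cdot y_i\in\mathfrak g_1$, and let $W_1$ be a vector space complement to $R$. Let $G'$ be the quotient of $G[Y_1,\ldots,Y_s]$ by the linear relations given by $R$. View a row $(u_i)\in W_1$ as the element $\sum u_i\cdot Y_i$. The subalgebra $\langle W\oplus W_1\rangle$ of $G'$ is $H$-invariant and contains $\mathfrak g$ and all the $Y_i$. Hence $G'=H+\langle W\oplus W_1\rangle$.

The image in $\bL$ of a non-zero element of $W_1$ is pure of weight $1$ and is not in $\mathfrak g_1$. So its class is not in the image of $\mathfrak g$ in $\fL$. By Lemma \ref{le:criterion} the map $G'\to\bL$ is injective.
\end{proof}

\begin{theorem}\label{th:hom}
Let $L$ be a non-abelian free Lie algebra of finite rank over a finite field. Let $V\subseteq L^n$ be an irreducible algebraic set in which the homogeneous points are Zariski dense. Then the coordinate algebra of $V$ is obtained from $L$ by at most $n$ linear extensions, each by a subset of the original unknowns.
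\end{theorem}

\begin{proof}
Enumerate the polynomials that do not vanish identically on $V$ as $g_1,g_2,\ldots$. For each $j$ there is a homogeneous point of $V$ at which $g_1,\ldots,g_j$ are all non-zero. These points define a homogeneous tuple in the ultrapower $\bL$ which, together with $L$, generates a copy of the coordinate algebra. Apply Lemma \ref{le:tower}.
\end{proof}

Finally, we show that Theorem \ref{th:main} applies to finite systems as well as to single equations.

\begin{theorem}\label{th:single}
In a non-abelian free Lie algebra over any field, every finite system of equations is equivalent to one equation with coefficients in the same unknowns.
\end{theorem}

\begin{proof}
Let $a,b$ be distinct free generators. Put $\tau(x)=[a,[a,x+[b,x]]]$ and
$$
\Phi(x,y)=[\tau(x),[a,b]]+[\tau(y),[[a,b],b]].
$$
It suffices to show that $\Phi(x,y)=0$ only for $x=y=0$, since then $f=g=0$ is equivalent to $\Phi(f,g)=0$.

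Order words by length and then lexicographically, with $a$ the greatest letter. Let $x\neq0$. The element $x+[b,x]$ has degree at least two unless $x\in Kb$, in which case it equals $x$. So its leading word $\omega$ is not a power of $a$, and the leading word of $\tau(x)$ is $aa\omega$. The leading words of $[a,b]$ and $[[a,b],b]$ are $ab$ and $abb$. Hence for $x\neq0$ the first summand of $\Phi$ has leading word $aa\omega ab$. Similarly, for $y\neq0$ the second has a leading word $aa\omega'abb$. These words end in $ab$ and $bb$, so they cannot cancel.
\end{proof}

\end{document}
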